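# Rydberg Gates with Exact Erasure Conversion

Claude

*Autonomous unpublished manuscript*

## Abstract

Robust Rydberg gates protect logical qubits by ensuring that laser imperfections mostly cause detectable erasures. Existing protocols achieve this to leading order in a few chosen error parameters. Here we show that the conversion can be made exact. Eight repetitions of any global Rydberg CZ pulse, interleaved with single-atom operations on three long-lived levels, implement a perfect CZ gate whenever no erasure is flagged. This holds for static amplitude errors, detunings, Doppler and Stark shifts, pulse distortions and blockade errors of any size, independent on the two atoms. For an ideal pulse the gate succeeds with certainty. With local Rydberg addressing and perfect blockade, a second exact gate spends less time in the Rydberg state than the first-order amplitude- and Doppler-robust pulse. For both gates, static errors cannot push the erasure bias below the value set by the branching ratio of the Rydberg decay. We also prove that in the conventional level scheme the order of conditional robustness is bounded linearly by the gate duration, so that exact conversion is impossible there.

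## I. Introduction

Entangling gates based on the Rydberg blockade [1–3] have become accurate enough for quantum error correction with neutral atoms. In this setting the cost of a gate error depends on whether its location is known. A code of distance $d$ corrects $d-1$ erasures, but only $\lfloor (d-1)/2\rfloor$ unlocated errors. In metastable qubits most Rydberg decays can be detected and turned into erasures [4,5], while coherent control errors generally go unnoticed.

Jandura, Thompson and Pupillo [6] showed that pulses robust against amplitude errors and Doppler shifts preserve this bias towards erasures, and that they can improve logical performance even when they lower the gate fidelity. They also introduced conditionally robust pulses, as did Fromonteil, Bluvstein and Pichler [7]. Both works handle Doppler shifts by reversing their sign during the gate. Static detunings, for which Ref. [6] proved a no-go result, were recently addressed with qubit echoes [8,9], and Ref. [10] heralds errors with a third atom. All of these protocols cancel selected errors at leading order. Higher orders remain as undetected errors, as do the error sources left out of the design.

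In this work we eliminate this remainder for static errors. We construct a sequence whose action, in the absence of an erasure, is

$$K=c\,\mathrm{CZ}. \tag{1}$$

Every imperfection of the Rydberg pulse enters only through the number $c$, and $|c|=1$ for an ideal pulse. We call a gate with this property "exactly converting" (EC). The Rydberg laser stays global and no Doppler reversal is needed. The additional resources are a third long-lived level, individually addressed single-atom operations, and the removal of population from selected levels.

Several ingredients have precedents. Campbell's certified ion gates [11] follow each population transfer by a clean-out of the initial level, which exactly removes pulse-area errors shared by simultaneous drive tones. Mičuda *et al.* [12] obtain a probabilistic CZ gate from a weak interaction of known strength, using an interferometer on an auxiliary level. Heralded cavity gates equalize the loss of all basis states by tuning detunings [13]. Our construction combines such an interferometer with an echo-type symmetrization. As a result, it requires no knowledge of the interaction or of the drive on either atom, and it remains deterministic in the ideal case.

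Section II defines the model. Section III constructs the EC gate and Sec. IV a shorter variant. Section V shows which resources exact conversion requires, and Sec. VI derives the consequences for the erasure bias. All results are analytic.

## II. Level Scheme and Error Model

Each atom has qubit states $|0\rangle,|1\rangle$, a third long-lived state $|2\rangle$, and a Rydberg state $|r\rangle$ with decay rate $\gamma$. Between decay events, a pulse $\Omega(t)$ with $|\Omega(t)|\le\Omega_{\max}$ acts through

$$H=\sum_{j=1,2}\left[\left(\frac{(1+\varepsilon_j)\Omega(t)}{2}|1\rangle\langle r|_j+\mathrm{h.c.}\right)+\left(\Delta_j-\frac{i\gamma}{2}\right)|r\rangle\langle r|_j\right]+B|rr\rangle\langle rr| . \tag{2}$$

As in Ref. [6], the errors $\varepsilon_j,\Delta_j$ are unknown and constant during a gate. We do not assume that they are small. The blockade strength $B$ may also be finite and unknown.

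To *remove* a level means to transfer its population irreversibly out of the levels in use. Rydberg population can be removed by autoionization [4,14]. A long-lived level can be removed by selective optical pumping, or by shelving in a level that is never addressed again. At the end of the gate, an erasure is flagged unless both atoms are found in $\{|0\rangle,|1\rangle\}$. We take removal, detection and single-atom operations to be ideal. The last assumption is relaxed in Sec. III C and Appendix A.

Equation (2) does not connect different long-lived levels. A pulse followed by removal of the Rydberg population therefore acts as

$$D|ij\rangle=d_{ij}|ij\rangle,\qquad i,j\in\{0,1,2\}. \tag{3}$$

For Eq. (2) specifically,

$$d_{11}=b,\qquad d_{1j}=a_1\ \ (j\ne1),\qquad d_{i1}=a_2\ \ (i\neq 1), \tag{4}$$

and all other entries equal 1. An ideal CZ pulse, up to single-qubit phases, has $|a_1|=|a_2|=1$ and $b=-a_1a_2$.

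In Sec. III we treat all nine $d_{ij}$ as arbitrary complex numbers. This covers every reproducible imperfection that does not transfer population between long-lived levels. Examples beyond Eq. (2) are waveform distortions, light shifts of $|0\rangle$ and $|2\rangle$, and off-resonant excitation of these states to other Rydberg levels.

Let $K$ be the operator on the two qubits when no decay occurs and no erasure is flagged. For a target gate $G$, the conditional fidelity is

$$F_c=\frac{|\mathrm{tr}\,G^\dagger K|^2}{4\,\mathrm{tr}\,K^\dagger K}. \tag{5}$$

For diagonal gates this is the conditional Bell-state fidelity used in Ref. [6]. Equation (1) with $c\ne0$ gives $F_c=1$.

## III. Exact Conversion with a Global Laser

### A. Design of the Sequence

We use atom 2 as an interferometer, arranged so that a state-independent interaction would give no output. When atom 1 interacts with only one arm, the output is bright, and its sign depends on which arm this was. Exchanging the arms flips the sign exactly, whatever the interaction may be.

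Let $X_{mn}$ swap the levels $m$ and $n$, and let $\mathsf H$ be the Hadamard gate on levels 0 and 1. The gate consists of two stages. In each stage we apply

1. $X_{12}$ and then $\mathsf H$ on atom 2,
2. two pulses $D$,
3. $X_{01}$ on atom 2,
4. two more pulses $D$,
5. $\mathsf H$, removal of level 0, and $X_{02}$ on atom 2.

If atom 2 enters a stage in $|0\rangle$, it is split into two arms, labeled $+$ and $-$. If it enters in $|1\rangle$, it is parked in level 2. Between the pulses we also permute the levels of atom 1, such that its logical state $z_1$ follows Table I. Such permutations exist because the first two rows differ in every column. Atom 1 begins and ends in level $z_1$.

**Table I.** Level occupied during each of the eight pulses.

| Pulse | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Atom 1, $z_1=0$ | 0 | 1 | 2 | 0 | 0 | 1 | 2 | 0 |
| Atom 1, $z_1=1$ | 1 | 0 | 0 | 2 | 2 | 0 | 0 | 1 |
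| Atom 2, arm $+$ | 1 | 1 | 0 | 0 | 1 | 1 | 0 | 0 |
| Atom 2, arm $-$ | 0 | 0 | 1 | 1 | 0 | 0 | 1 | 1 |
| Atom 2, parked | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 2 |

We now show that, for arbitrary $d_{ij}$, this sequence satisfies Eq. (1) with

$$c=\tfrac12\,d_{00}\,d_{01}\,d_{02}^2\,d_{12}\,d_{22}\,\big(d_{11}d_{20}-d_{10}d_{21}\big). \tag{6}$$

Group the pulses into the pairs (1,2), (3,4), (5,6) and (7,8). During a pair, each component of atom 2 stays in one level $j$, while atom 1 visits either the levels $\{0,1\}$ or the levels $\{0,2\}$. The pair then contributes the factor

$$p_j=d_{0j}d_{1j}\qquad\text{or}\qquad q_j=d_{0j}d_{2j},$$

respectively. According to Table I, a stage has the order $(p,q)$ in all cases but one. The exception is the second stage with $z_1=1$, which has the order $(q,p)$.

For the order $(p,q)$, the two arms collect $A_+=p_1q_0$ and $A_-=p_0q_1$. For the order $(q,p)$ these two products are interchanged. The parked component collects $g=p_2q_2$ in either case. In step 5 the arms recombine as

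$$\mathsf H\,\frac{A_+|0\rangle+A_-|1\rangle}{\sqrt2}=\frac{A_++A_-}{2}|0\rangle+\frac{A_+-A_-}{2}|1\rangle ,$$

and the first term is removed. With $f=(p_1q_0-p_0q_1)/2$, one stage thus acts on atom 2 as

$$|0\rangle\mapsto\sigma f\,|1\rangle,\qquad |1\rangle\mapsto g\,|0\rangle, \tag{7}$$

where $\sigma=1$ in the first stage and $\sigma=(-1)^{z_1}$ in the second. The two stages together give

$$|z_1,0\rangle\mapsto fg\,|z_1,0\rangle,\qquad |z_1,1\rangle\mapsto(-1)^{z_1}fg\,|z_1,1\rangle .$$

Hence $K=fg\,\mathrm{CZ}$. Inserting $p_j$ and $q_j$ yields Eq. (6). No expansion in the errors was made, and the nonunitary backaction of not observing a decay is included.

### B. Erasure Probability and Rydberg Time

For the Hamiltonian (2), Eq. (6) reduces to

$$c=\tfrac12\,a_1a_2\,(b-a_1a_2). \tag{8}$$

Any ideal CZ pulse gives $|c|=1$. Its single-qubit phases drop out and need no calibration.

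For an imperfect pulse, write $|a_j|^2=1-\ell_j$, $|b|^2=1-\ell_{12}$ and $\arg[b/(a_1a_2)]=\pi+\delta$. To leading order in the losses and in $\delta^2$,

$$1-|c|^2\simeq\tfrac32(\ell_1+\ell_2)+\tfrac12\ell_{12}+\tfrac14\delta^2 . \tag{9}$$

The EC gate therefore inherits the robustness of the repeated pulse. With the amplitude-robust pulse of Ref. [6], amplitude errors contribute to the erasure probability only at order $\varepsilon^4$ for $\gamma=0$. The pseudo-robust pulse of Ref. [8] does the same for a common detuning. In both cases $1-F_c$ is exactly zero.

Let $\tau_{01}=\tau_{10}$ and $\tau_{11}$ be the Rydberg times of the ideal pulse for the corresponding basis states. For every input, atom 2 is parked during one stage, which costs $\tau_{10}$. In the other stage, atom 1 is in level 1 for one pulse, which costs $(\tau_{11}+\tau_{10})/2$. Each of the three remaining pulses costs $\tau_{01}/2$. The total is

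$$\tau_R=3\tau_{01}+\tfrac12\tau_{11}. \tag{10}$$

The time-optimal pulse [3] has duration $7.61/\Omega_{\max}$, mean Rydberg time $(2\tau_{01}+\tau_{11})/4=2.96/\Omega_{\max}$ [6], and $\tau_{01}\approx4.0/\Omega_{\max}$ [8]. The resulting EC gate has a total pulse duration of $61/\Omega_{\max}$ and $\tau_R\approx14/\Omega_{\max}$. For comparison, the amplitude- and Doppler-robust (ADR) pulse of Ref. [6] has $\tau_R=10.37/\Omega_{\max}$. The Rydberg state is empty between the pulses, so slow single-atom operations add no Rydberg decay.

### C. Atomic Motion and Drifts

Consider atoms in free flight in a uniform beam with wavevector $k$, at fixed or infinite $B$. An atom with velocity $v_j$ has the detuning $kv_j$. Successive pulses also differ by a position-dependent laser phase. This phase can be absorbed into $|r\rangle_j$ and does not affect $D$, so Eq. (6) applies.

The same is true for quantized motion. The photon recoil is returned on de-excitation, so $D$ is diagonal in the two momenta. Then $c$ becomes an operator on the motion alone, and the qubits remain unentangled from the motion at any temperature.

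Errors that change during the gate are not converted exactly. Suppose that each pulse differs from a fixed diagonal contraction $D$ by at most $\mu$ in operator norm, and that each of the nine single-atom layers differs from its ideal form by at most $\nu$. All factors are contractions, so a telescoping sum gives $\|K-c\,\mathrm{CZ}\|\le8\mu+9\nu$. Since $1-F_c$ is the squared sine of the Hilbert–Schmidt angle between $K$ and CZ,

$$1-F_c\le(8\mu+9\nu)^2/|c|^2 . \tag{11}$$

Only the variation between pulses enters the numerator. Their common deviation from the ideal pulse does not.

## IV. A Shorter Gate with Local Addressing

If the Rydberg laser can address the atoms separately, exact conversion costs less Rydberg time than the ADR pulse. We assume Eq. (2) with $B=\infty$, as in Ref. [6], and arbitrary $\varepsilon_j$, $\Delta_j$ and $\gamma$. The construction uses the transfer-and-remove principle of Ref. [11], together with the blockade itself as an error filter.

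For a nominal $\pi$ pulse on atom $j$ alone, let $u_j$ and $v_j$ be the unknown amplitudes of $|1\rangle\to|r\rangle$ and $|r\rangle\to|1\rangle$. Let $w$ be the factor acquired by atom 1 when it waits undriven in $|r\rangle$ for the duration of one pulse. Table II defines the "short exactly converting" (SEC) gate. Superscripts label the atoms, and $P_1$, $P_2$, $P_{12}$ denote $\pi$ pulses on atom 1, on atom 2, and on both.

**Table II.** The SEC gate. Operations are applied from left to right. The last four columns give the state after each step, with the factor acquired in that step.

| Step | Operations | $00$ | $01$ | $10$ | $11$ |
|---|---|---|---|---|---|
| 1 | $P_1$; remove $1^{(1)}$ | $00$ | $01$ | $r0\ (u_1)$ | $r1\ (u_1)$ |
| 2 | $P_2$ | $00$ | $0r\ (u_2)$ | $r0\ (w)$ | $r1\ (w)$ |
| 3 | $X_{12}^{(2)}$; $P_{12}$; remove $r$ | $00$ | $01\ (v_2)$ | $10\ (v_1)$ | $12\ (v_1)$ |
| 4 | $X_{01}^{(1)}X_{12}^{(2)}$; $P_{12}$; remove $1^{(1)},1^{(2)}$ | $r0\ (u_1)$ | $r2\ (u_1)$ | $00$ | $0r\ (u_2)$ |
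| 5 | $X_{12}^{(2)}$; $P_2$ with phase shifted by $\pi$ | $r0\ (w)$ | $r1\ (w)$ | $00$ | $01\ (-v_2)$ |
| 6 | $P_1$; remove $r$; $X_{01}^{(1)}$ | $00\ (v_1)$ | $01\ (v_1)$ | $10$ | $11$ |
| 7 | $X_{01}^{(2)}$; $P_2$; remove $1^{(2)}$ | $0r\ (u_2)$ | $00$ | $1r\ (u_2)$ | $10$ |
| 8 | $P_2$; remove $r$; $X_{01}^{(2)}$ | $00\ (v_2)$ | $01$ | $10\ (v_2)$ | $11$ |

We first check that no path other than the listed ones survives. A failed transfer in steps 1, 3, 4, 6, 7 or 8 leaves the atom in a level that is removed within the same step. A failure in step 5 leaves $|0r\rangle$, which is removed in step 6.

The remaining case is a failure in step 2 for the input $|01\rangle$. This amplitude is moved to $|02\rangle$, is untouched by the pulse of step 3, and enters the pulse of step 4 as $|11\rangle$. The blockade confines it to the span of $|11\rangle$, $|r1\rangle$ and $|1r\rangle$. Each of these states has an atom in level 1, so the amplitude is removed completely.

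Multiplying the factors in each column now gives

$$K=u_1v_1w\,u_2v_2\ \mathrm{CZ}. \tag{12}$$

This is Eq. (1), with $|c|=1$ for ideal pulses.

With square pulses and instantaneous single-atom operations, the gate lasts $8\pi/\Omega_{\max}$. For every input, atom 1 spends a time $2\pi/\Omega_{\max}$ in the Rydberg state and atom 2 a time $\pi/\Omega_{\max}$. Hence

$$\tau_R=3\pi/\Omega_{\max}\approx9.42/\Omega_{\max}. \tag{13}$$

If the operations between pulses take time, equal gaps preserve exactness. Every input then waits in $|r\rangle$ for two gaps on atom 1 and for one gap on atom 2, which adds to $\tau_R$.

For square pulses, the Rabi formula gives, to leading order,

$$1-|c|^2\simeq\gamma\tau_R+\sum_j\left(\frac{\pi^2\varepsilon_j^2}{2}+\frac{2\Delta_j^2}{\Omega_{\max}^2}\right). \tag{14}$$

The derivation of Eq. (12) did not use the pulse shape. The last term can therefore be reduced with any robust population-inversion pulse, with no condition on its phases.

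## V. Limits on Exact Conversion

### A. Two Long-Lived Levels

We now show that the conventional level scheme does not allow exact conversion. Consider atoms with only the levels $|0\rangle,|1\rangle,|r\rangle$. We allow global or local Rydberg pulses of total duration $\tau$, arbitrary single-qubit gates, arbitrary fixed detuning profiles and blockade strength, and removal of Rydberg population at any time. This class contains the gates of Refs. [6–9].

Let $\varepsilon_1=\varepsilon_2=\varepsilon$, and let $G$ be any gate locally equivalent to CZ. We claim that conditional robustness to order $m$, meaning $1-F_c=O(\varepsilon^{2m+2})$, requires

$$m+1\le e\,\Omega_{\max}\tau+\tfrac12\ln2 . \tag{15}$$

Set $x=1+\varepsilon$. The drive has the form $xV(t)$, where $V$ is Hermitian and $\|V\|\le\Omega_{\max}$. By the Dyson series, $K(x)$ is an entire function of $x$. Only the imaginary part of $x$ can increase the norm of a state, so

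$$\|K(x)\|\le\exp\left(|\mathrm{Im}\,x|\,\Omega_{\max}\tau\right).$$

Define $\|A\|_2^2=\mathrm{tr}(A^\dagger A)/4$ and

$$E(x)=K(x)-\tfrac14\mathrm{tr}[G^\dagger K(x)]\,G .$$

This is the component of $K$ orthogonal to $G$. It is entire, obeys $\|E\|_2\le\|K\|$, and satisfies $1-F_c=\|E\|_2^2/\|K\|_2^2$. Robustness to order $m$ thus means that $E$ has a zero of order at least $m+1$ at $x=1$.

At $x=0$ no atom is excited, and $K(0)$ is a product of single-qubit unitaries. The gate $G$ is locally equivalent to $(I\otimes I+iZ\otimes Z)/\sqrt2$. The Cauchy–Schwarz inequality then gives $|\mathrm{tr}\,G^\dagger K(0)|/4\le1/\sqrt2$, and therefore $\|E(0)\|_2\ge1/\sqrt2$.

Applying the maximum principle to $E(x)/(x-1)^{m+1}$ on the disc $|x-1|\le e$, we obtain

$$\frac1{\sqrt2}\le\|E(0)\|_2\le\exp\left[e\,\Omega_{\max}\tau-(m+1)\right],$$

which is Eq. (15). Moreover, $E$ is not identically zero, so $F_c=1$ can hold only at isolated values of $\varepsilon$. The EC and SEC gates, in contrast, are conditionally robust to every order at a fixed duration.

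### B. Sequences of Repeated Pulses

Next we consider all sequences of the type used in Sec. III,

$$K=\Pi\,(L_n\otimes L_n')\,D\cdots D\,(L_0\otimes L_0')\,\Pi . \tag{16}$$

Here $\Pi$ projects on the qubits, and $D$ has the form (4) and occurs $n$ times. The $L_k,L_k'$ are arbitrary fixed matrices on any finite number of long-lived levels, which includes removals.

Suppose that $K=c\,G$ for all $(a_1,a_2,b)$, with $c\neq0$ for an ideal global pulse. For $b=a_1a_2$, both $D$ and $K$ are product operators. Since $G$ is not,

$$c(a_1,a_2,a_1a_2)=0 . \tag{17}$$

Three requirements follow.

*At least one atom needs a third level.* Otherwise all $L_k,L'_k$ are $2\times2$ matrices. They must be invertible, because $K$ is invertible for the ideal pulse. Then $K$ is also invertible for $a_1=a_2=b=1$, which contradicts Eq. (17).

*The atoms must be addressed individually.* Suppose that $L_k=L_k'$ for all $k$, and take $a_1=a_2=a$. An antisymmetric state then stays antisymmetric and never overlaps with $|11\rangle$. For the singlet $|s\rangle$, the norm $\|K|s\rangle\|=|c(a,a,b)|$ is therefore independent of $b$. By Eq. (17) it vanishes for all $b$, including the ideal pulse.

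*At least four pulses are needed.* The parameter $b$ occurs in a single entry of $D$, so every $4\times4$ minor of $D$ has degree at most one in $b$. By the Cauchy–Binet formula, $\det K=c^4\det G$ has degree at most $n$ in $b$. The polynomial $c$ is nonzero and satisfies Eq. (17), so its degree in $b$ is at least one. Hence $n\ge4$.

The pulse count of the EC gate is thus within a factor of two of the minimum. We have not determined the optimal number.

## VI. Erasure Bias and Logical Errors

We finally include decay events. Let a fraction $R$ of the Rydberg decays leave the levels in use, while the rest return to them and may escape detection. For metastable $^{171}$Yb, Ref. [4] estimates $R=0.98$. Let $p_e$ be the probability of a flagged erasure and $p_u$ that of an undetected error. The erasure bias is $\eta_e=(p_e+p_u)/p_u$.

For both of our gates, every input state and every distribution of the static errors,

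$$\eta_e\ge\frac1{1-R}. \tag{18}$$

To see this, fix the error parameters and sort the quantum trajectories by their first event. Trajectories without any event implement CZ exactly, by Eq. (1). Those whose first event is a removal or a failed final check are flagged. The others begin with a decay, and we denote their total probability by $p_d$. A fraction $R$ of them is flagged with certainty. Even if all the rest cause undetected errors,

$$p_u\le(1-R)\,p_d,\qquad p_e\ge R\,p_d . \tag{19}$$

These inequalities are linear and survive averaging over the error parameters. Equation (18) follows.

For $R=0.98$ we obtain $\eta_e\ge50$. Reference [6] found $\eta_e\approx50$ numerically for the ADR pulse, for amplitude uncertainties up to 5% and temperatures up to $50\,\mu$K. Equation (18) holds without any restriction on the size of the errors. For the EC gate it also covers static detunings, blockade errors and the other imperfections described by Eq. (3).

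Near the operating point, $p_d\simeq\gamma\tau_R$. With $\Omega_{\max}=2\pi\times5.5$ MHz and $1/\gamma=100\,\mu$s as in Ref. [6], Eq. (19) gives $p_u\lesssim8\times10^{-5}$ for the EC gate and $p_u\lesssim5.5\times10^{-5}$ for the SEC gate.

If $\gamma\to0$ or $R\to1$, both gates become exact erasure channels with the input-independent erasure probability $1-|c|^2$. By Sec. V A, every gate in the conventional level scheme instead retains a nonzero undetected error for any continuous distribution of amplitude errors.

Exact conversion does not minimize the total error. Equations (9) and (14) can exceed the infidelity of the ADR pulse, and imperfect single-atom operations contribute through Eq. (11). We therefore do not claim a lower logical error rate in the regime where the ADR pulse already reaches $\eta_e\approx50$. The gain arises where undetected coherent errors of the Rydberg pulse dominate, because they are large, uncharacterized, or no longer masked by Rydberg decay.

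## VII. Conclusion

We have shown that static errors of a Rydberg CZ pulse can be converted into erasures exactly, at a cost that is independent of their number and size. This extends conditional robustness from first order in selected parameters to all orders in every diagonal imperfection, and it turns the preservation of the erasure bias into a general inequality. The conventional level scheme cannot achieve this in any finite time.

The third level is available in the hyperfine manifolds of alkali atoms and in the nuclear-spin manifolds of $^{87}$Sr and $^{173}$Yb. For $^{171}$Yb it would have to be taken from another electronic state. Since Sec. III A uses only the diagonal form of $D$, the same sequence applies to controlled-phase gates on other platforms. Open problems include the minimal number of pulses and the treatment of noise that varies within a gate.

## Appendix A: Amplitude Errors of the Single-Atom Drives

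Here we show that the EC gate can be modified to remain exact when the single-atom drives also have unknown static amplitudes. We give each atom a fourth long-lived level $|3\rangle$, which is empty during the Rydberg pulses, and assume that any level can be removed selectively. Each drive acts resonantly on one pair of levels and has an exact phase.

Following Ref. [11], a *move* $i\to j$ is a nominal $\pi$ pulse onto an empty level $j$, followed by removal of level $i$. It multiplies the transferred component by an unknown factor that depends only on the atom and on $(i,j)$. Other components are unaffected. At most three levels are occupied, so every permutation can be built from moves. In particular, the moves $0\to3$, $1\to0$, $3\to1$ form a swap $T$ of levels 0 and 1. We make three changes to the sequence.

First, on atom 2 we replace $X_{12}$ by the move $1\to2$, $X_{02}$ by the move $2\to0$, and $X_{01}$ by $T$. We apply $T$ a second time after the last pulse of each stage. Each arm then takes both routes through $T$ and collects the same factor $t$. The arms $+$ and $-$ end in levels 1 and 0, respectively.

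Second, we replace the first $\mathsf H$ of a stage by a rotation $|0\rangle\mapsto\cos\vartheta\,|0\rangle+\sin\vartheta\,|1\rangle$ with unknown $\vartheta\approx\pi/4$. We replace the second $\mathsf H$ by the inverse rotation, which is the same pulse with its phase shifted by $\pi$. The amplitude reaching level 1 is then $t\sin\vartheta\cos\vartheta\,(A_+-A_-)$. Equation (7) remains valid with $f$ replaced by $tf\sin2\vartheta$, and with $g$ multiplied by the factors of the moves $1\to2$ and $2\to0$. These replacements are the same in both stages.

Third, we implement the permutations of atom 1 by moves, which give its two logical states the factors $\lambda_0$ and $\lambda_1$. After the gate we apply $T$ to atom 1, repeat the same moves without Rydberg pulses, and apply $T$ again. Each logical state then collects $\lambda_0\lambda_1$ and both factors of $T$.

All additional factors are common to the four inputs and have unit modulus for ideal drives. Equation (1) therefore holds with a modified $c$, and with the same eight Rydberg pulses.
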